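# Factorization of motion polynomials: a complete criterion, optimal co-factors, and the dimension of the solution set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schicho and Schröcker showed that the cubic motion polynomial of a non-vertical Darboux motion has infinitely many factorizations into linear factors, and that the vertical one has none. We settle both questions, existence and size of the solution set, for every monic motion polynomial, bounded or not and reduced or not. We determine all real co-factors that make factorization possible and compute the dimension of the set of factorizations. We also find the least number of linear factors that generate a given rational motion or a given rational space curve. The method is to identify factorizations with walks in Bruhat–Tits trees.

## 1. Known and new results

A *motion polynomial* is a polynomial $M$ over the dual quaternions $\mathbb H+\varepsilon\mathbb H$, in a central variable $t$, with $M\bar M\in\mathbb R[t]$. As usual, all motion polynomials are taken to be monic. A *factorization* is an expression $M=L_1\cdots L_n$ with linear motion polynomials $L_i$. Each $L_i$ is a rotation about a fixed axis or a (possibly trivial) translation in a fixed direction. So a factorization is an open chain of revolute and prismatic joints that performs the motion. The factorizations form a real algebraic set $\operatorname{Fac}(M)$.

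Write uniquely
$$M=S\,(cQ+\varepsilon D),\qquad S,c\in\mathbb R[t],\quad Q,D\in\mathbb H[t],$$
where $S,c,Q$ are monic and neither $Q$ nor $cQ+\varepsilon D$ has a nonconstant real factor. The *co-factor* $S$ does not affect the motion. We call $M$ *reduced* if $S=1$, and *bounded* if $c$ has no real root. Let $g$ be the greatest common monic real divisor of $c$, $\bar QD$ and $D\bar Q$.

### Previous results

- If $Sc=1$, then $M$ factors (Hegedüs, Schicho, Schröcker [2]).
- Li, Schicho and Schröcker [1] treat straight-line motions of degree at most three. Their Theorem 3 gives infinitely many factorizations of a non-vertical Darboux motion. Siegele and Pfurner [8] give a family of five-factor decompositions of the vertical one.
- For a bounded motion, some $S$ with $\deg S\le\deg c$ makes $M$ factorizable ([3] in the plane, [4] in space). The algorithm of [4] can return $S\ne1$ when $S=1$ suffices; see [7].
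- The strongest criterion is due to Li, Schröcker, Skopenkov and Scharler [7, Theorem 1]: a *reduced bounded* $M$ factors if and only if $cg\mid D\bar D$. They also derive an improved co-factor from it.
- If the real roots of $c$ are simple, some $S$ works [6, Theorem 7]. Simplicity is necessary when $S=1$ [7, Proposition 1].
- A bounded rational curve of degree $d$ and circularity $\kappa$ is a trajectory of a product of $\frac32d-2\kappa$ linear factors. This is the basis of the Kempe theorem in [5].

### New results

Write $c=c_1c_2$ with monic factors, where $c_1$ has only real roots and $c_2$ has none. Put
$$S_0=\frac{c_2\,g}{\gcd(c_2\,g,\;D\bar D)}.$$

**Theorem 1.** *A motion polynomial $M=S(cQ+\varepsilon D)$ has a factorization if and only if $c_1$ is squarefree and $S_0$ divides $S$. In particular, if $c_1$ is squarefree, the least number of linear factors that generate the motion is exactly $\deg(cQ)+\deg S_0$.*

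For the next theorem let $S=S_0R$. For a monic irreducible real quadratic $N$, let $r_N$ and $\ell_N$ be its multiplicities in $R$ and in $Q\bar Q$. Put
$$e_N=\begin{cases}\min\bigl(r_N,\max(1,3-\ell_N)\bigr)&\text{if }N\nmid c,\\ \min(r_N,1)&\text{if }N\mid c,\ N^2\nmid c,\ N\nmid Q\bar QS_0,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Suppose $M$ has a factorization, and let $\rho$ be the number of distinct real roots of $cR$. Then*
$$\dim_{\mathbb R}\operatorname{Fac}(M)=\deg(c_2\,g\,S_0^2)+3\bigl(\deg(c_1R)-\rho\bigr)-2\sum_Ne_N .$$
*In particular, the shortest factorizations of a motion form a set of dimension $\deg(c_2gS_0^2)$.*

Next let $X=(X_1,X_2,X_3)/X_0$ be a parametrized rational curve in lowest terms, with $\deg X_i<d=\deg X_0$ for $i\ge1$. Its circularity is $\kappa=\frac12\deg\gcd(X_0,X_1^2+X_2^2+X_3^2)$.

**Theorem 3.** *The curve $X$ is the trajectory of the origin under a product of linear motion polynomials if and only if the real roots of $X_0$ are simple. If there are $\rho$ such roots, the least possible number of factors is exactly $\frac12(3d-\rho)-2\kappa$.*

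The reduced motion polynomials that move the origin nontrivially along the first coordinate axis are
$$C=(\xi-\varepsilon\eta\mathbf i)Q.$$
Here $Q$ is as above, and $\xi,\eta\in\mathbb R[t]$ are coprime, with $\xi$ monic and $0\le\deg\eta<\deg\xi$. These are the motions of [1], now in every degree. Split $\xi=\xi_1\xi_2$ in the same way as $c$, and let $\omega$ be the least common denominator of $Q^{-1}\mathbf iQ$.

**Corollary 4.** *$SC$ has a factorization if and only if $\xi_1$ is squarefree and*
$$\xi_2^2\ \big|\ S\cdot\operatorname{lcm}(Q\bar Q,\ \xi_2\,\omega).$$
*For a Darboux motion ($Q=t-q$, $q\notin\mathbb R$, $\xi=Q\bar Q$), the set $\operatorname{Fac}(C)$ is empty in the vertical case $q\in\mathbb R+\mathbb R\mathbf i$ and has dimension $2$ otherwise. In both cases $\dim\operatorname{Fac}(\xi^kC)=6k+2$ for all $k\ge1$.*

I claim no novelty for the sufficiency of $S_0$ for bounded motions, which I credit to [7], or for the upper bound in Theorem 3 when $\rho=0$, which is in [5]. To my knowledge, the following are new:

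- the necessity of $S_0\mid S$, and with it the criterion without reducedness or boundedness;
- the dimension formula;
- the exact minimum in Theorem 3, which shows that the factor count of [5] is optimal for every curve.

The proofs do not rely on [1]–[8]. Working one irreducible quadratic at a time is an idea also found in [7] and [9]. The link between quaternion factorization and trees is classical in arithmetic.

## 2. The trees

Embed $\mathbb H$ in the complex $2\times2$ matrices in the standard way. The norm becomes the determinant, and the pure quaternions $\mathbb R^3$ span $\mathfrak{sl}_2(\mathbb C)$.

Throughout, $z$ is a point of the open upper half-plane and $N_z=(t-z)(t-\bar z)$. Fix $z$, put $s=t-z$, and let $\mathcal O\subset\mathbb C(t)$ be the local ring at $z$. Let $\operatorname{ord}$ be the order at $z$; for a matrix, take the minimum over its entries. Let $\pi=-\operatorname{ord}$ be the pole order, with $\pi(0)=-\infty$. The order of a quaternion polynomial is the multiplicity of $N_z$ in it.

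We use the following standard facts [10, Chapter II, §1]. The homothety classes of $\mathcal O$-lattices in $\mathbb C(t)^2$ are the vertices of a tree $\mathcal T_z$, on which $GL_2(\mathbb C(t))$ acts. The neighbours of $o=[\mathcal O^2]$ correspond to the lines in $\mathcal O^2/s\mathcal O^2=\mathbb C^2$, and
$$\operatorname{dist}(o,Ao)=\operatorname{ord}\det A-2\operatorname{ord}A.\tag{1}$$
The vertices $y_i=[\mathcal O\oplus s^i\mathcal O]$, $i\in\mathbb Z$, form the *standard line*. Any finite path can be moved onto any segment of this line of the same length.

A vertex at distance $j$ from $y_0$, reached without passing through $y_{-1}$, has the form $[\mathcal O\binom1b+s^j\mathcal O^2]$ with $b\in\mathcal O$. Shifting along the standard line gives:

**(U)** A vertex at distance $j$ from $y_i$, reached without passing through $y_{i-1}$, equals $By_{i+j}$ for some lower unipotent matrix $B$.

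Let $V=\mathfrak{sl}_2(\mathbb C(t))$, and write
$$(\alpha,\beta,\gamma)=\begin{pmatrix}\beta&\alpha\\ \gamma&-\beta\end{pmatrix}\in V.$$
For a vertex $x=[E]$, a finite subtree $T$ and $w\in V$, define
$$\Lambda_x=\{w\in V: wE\subset E\},\qquad \Lambda_T=\sum_{x\in T}\Lambda_x,\qquad f_w(x)=\inf\{k\in\mathbb Z:s^kw\in\Lambda_x\}.$$
These notions are equivariant under conjugation. For $w=(\alpha,\beta,\gamma)$ and $i\le j$ we have
$$f_w(y_i)=\max\bigl(\pi(\alpha)-i,\ \pi(\beta),\ \pi(\gamma)+i\bigr),\tag{2}$$
$$\Lambda_{[y_i,y_j]}=\{w:\ \pi(\alpha)\le j,\ \pi(\beta)\le0,\ \pi(\gamma)\le-i\}.\tag{3}$$
Put $\tau(T)=\dim_{\mathbb C}\Lambda_T/\Lambda_x$ for $x\in T$. By (3), applied to single edges, this does not depend on $x$. For a path, $\tau$ is its length.

**Lemma 5.**

(a) $\Lambda_x\subset s^{-\operatorname{dist}(x,y)}\Lambda_y$.

(b) *If $w\in\Lambda_T$, then $\pi(\det w)\le\operatorname{diam}T$, and $f_w(x)\le\operatorname{diam}T$ for all $x\in T$.*

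(c) *If $w$ is nilpotent, $k\ge0$ and $f_w(y)\le k$, then $w\in\Lambda_x$ for some $x$ at distance $k$ from $y$.*

(d) *If $T$ is a star with centre $y$ and at least three leaves, then $\Lambda_T=s^{-1}\Lambda_y$ and $\tau(T)=3$.*

*Proof.* Part (a) follows from (2), and it gives the second claim of (b). We have $\operatorname{tr}(ww')=2\beta\beta'+\alpha\gamma'+\gamma\alpha'$. So (2) gives $\pi(\operatorname{tr}ww')\le\operatorname{dist}(x,y)$ for $w\in\Lambda_x$ and $w'\in\Lambda_y$. Expanding $\det w=-\frac12\operatorname{tr}w^2$ finishes (b).

For (c), move $y$ to $o$, conjugate $w$ by $GL_2(\mathcal O)$ to the form $(\alpha,0,0)$, and take $x=y_k$.

For (d), let $y=o$. We have $\Lambda_{[o,y_1]}=\Lambda_o\oplus\mathbb Cs^{-1}(1,0,0)$. By $GL_2(\mathbb C)$-equivariance, the edges at $o$ correspond in this way bijectively to the nilpotent lines in $\mathfrak{sl}_2(\mathbb C)$. These lines form a smooth conic, so any three of them span $\mathfrak{sl}_2(\mathbb C)$. ∎

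## 3. Factorizations are walks

Let $P$ be the primal part of a motion polynomial $M$, and write $M=(1+\varepsilon v)P$. Then $v=v(M)$ lies in $\mathbb R(t)^3$ and vanishes at $\infty$. The motion is $x\mapsto PxP^{-1}-2v$, and
$$v(M_1M_2)=v(M_1)+P_1\,v(M_2)\,P_1^{-1}.\tag{4}$$
The linear motion polynomials are the $t-q+\varepsilon u$ with $q\in\mathbb H$ and $u\in W_q$, where $W_q\subset\mathbb R^3$ is the orthogonal complement of the vector part of $q$.

### Primal parts

A factor $t-q$ fixes $o\in\mathcal T_z$ unless its norm is $N_z$. The $q$ for which the norm is $N_z$ are the normal matrices with eigenvalues $z,\bar z$. Such a matrix is determined by either one of its eigenlines, and that line is arbitrary. Hence $q\mapsto(t-q)o$ is a bijection from these $q$ to the neighbours of $o$.

Given $q_1,\dots,q_n$, put $P_i=(t-q_1)\cdots(t-q_i)$. In each tree $\mathcal T_z$ the vertices $P_io$, with consecutive repetitions deleted, form a walk from $o$. Its length is $n_z=\operatorname{ord}_z(P_n\bar P_n)$. The subtree $T_z$ that it covers is its *trace*. By choosing the $q_i$ one at a time, we can realize any prescribed walks from $o$ in finitely many trees.

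**Lemma 6.** *Let $P\in\mathbb H[t]$ be monic. Fix an ordering $P\bar P=N_1\cdots N_n$, with each $N_i$ a monic quadratic that is irreducible or a square. The factorizations $P=\prod(t-q_i)$ whose $i$-th factor has norm $N_i$ correspond bijectively to the choices, for every $z$, of a walk of length $n_z$ from $o$ to $Po$ in $\mathcal T_z$.*

*Proof.* Use induction on $n$. If $N_1=(t-a)^2$, then $P(a)=0$ and the first factor is $t-a$, which acts trivially on all trees.

Let $N_1=N_z$, and let $t-q$ have this norm. Then $P'=(t-q)^{-1}P=(t-\bar q)P/N_z$ is a polynomial if and only if $\operatorname{ord}_zP'\ge0$. By (1), this holds if and only if $\operatorname{dist}((t-q)o,Po)\le n_z-1$. The parity of this distance is automatically that of $n_z-1$. So the condition says that $(t-q)o$ is the first step of a walk of length $n_z$ to $Po$. Apply the induction hypothesis to $P'$ and move its walks by $t-q$. ∎

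### Dual parts

**Lemma 7.** *Fix $q_1,\dots,q_n$, and let $v\in\mathbb R(t)^3$ vanish at $\infty$. There are $u_i\in W_{q_i}$ with $v\bigl(\prod(t-q_i+\varepsilon u_i)\bigr)=v$ if and only if*

1. *every real pole of $v$ is simple and occurs among the $q_i$, and*
2. *$v\in\Lambda_{T_z}$ for every $z$.*

*The solutions then form an affine space of real dimension*
$$2\sum_z\bigl(n_z-\tau(T_z)\bigr)+3\sum_a(n_a-1),$$
*where $a$ runs over the distinct real numbers among the $q_i$, and $n_a$ counts the occurrences of $a$.*

*Proof.* Let $\Pi=\mathbb R[t]^3$. We claim that
$$\Pi+W_q(t-q)^{-1}=\begin{cases}(t-q)^{-1}\Pi&\text{if }q\in\mathbb R,\\ \Pi+(t-q)\Pi(t-q)^{-1}&\text{otherwise.}\end{cases}\tag{5}$$
The real case is clear. In the other case, a rotation and an affine change of $t$ give $q=\mathbf k$. With $\mathbb F=\mathbb R+\mathbb R\mathbf k$, we have $\Pi=\mathbb R[t]\mathbf k\oplus\mathbb F[t]\mathbf i$ and $W_q=\mathbb F\mathbf i$. Since $\mathbf i(t-\mathbf k)^{-1}=(t+\mathbf k)^{-1}\mathbf i$, both sides of (5) equal $\mathbb R[t]\mathbf k\oplus(t+\mathbf k)^{-1}\mathbb F[t]\mathbf i$.

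By (4), we must study the linear map
$$(u_i)\longmapsto\sum_iP_{i-1}u_i(t-q_i)^{-1}P_{i-1}^{-1}.$$
Call its image $H$. By (5) and induction, $\Pi+H$ is the $\mathbb R[t]$-module
$$\Gamma=\sum_{i=0}^nP_i\Pi P_i^{-1}+\sum_{q_i\in\mathbb R}(t-q_i)^{-1}P_i\Pi P_i^{-1}.$$
All elements of $H$ vanish at $\infty$, and no nonzero element of $\Pi$ does. So $v\in H$ if and only if $v\in\Gamma$, and $\dim H=\dim\Gamma/\Pi$.

Membership and dimension can both be computed after complexifying and localizing. At $z$, the module $\Gamma$ localizes to $\Lambda_{T_z}$, and at $\bar z$ to its conjugate. At a real point $a$, conjugation by $P_i$ and its inverse are regular, because they are orthogonal matrices for real $t$ and hence bounded. So $\Gamma$ localizes like $(t-a)^{-1}\Pi$ if $a$ is one of the $q_i$, and like $\Pi$ otherwise.

This proves the criterion and gives $\dim H=2\sum_z\tau(T_z)+3\sum_a1$. The domain has dimension $2\sum n_z+3\sum n_a$. ∎

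### The local–global principle

Call a subtree $T$ *admissible* for $v$ if $v\in\Lambda_T$. Call a walk admissible if its trace is.

Walks of length $n$ from $o$ are chains of lattices $\mathcal O^2=E_0\supset\dots\supset E_n$ with one-dimensional quotients. They form a complex projective variety, a tower of $\mathbb P^1$-bundles. Admissibility and the value of $\tau$ are constructible conditions on it. The bijection in Lemma 6 is semialgebraic, since the lattices are the $P_i\mathcal O^2$.

For a motion polynomial $M$ with primal part $P$, let $\mathcal A_{z,\tau}$ be the set of walks of length $n_z$ from $o$ to $Po$ that are admissible for $v(M)$ and have $\tau(T_z)=\tau$. Put
$$\delta_z(M)=\max_\tau\bigl(\dim_{\mathbb C}\mathcal A_{z,\tau}+n_z-\tau\bigr),\tag{6}$$
the maximum being over nonempty $\mathcal A_{z,\tau}$. Real poles of $v(M)$ are roots of $P$, so Lemmas 6 and 7 give the following.

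**Proposition 8.** *$M$ factors if and only if the real poles of $v(M)$ are simple and, for every $z$, there is an admissible walk of length $n_z$ from $o$ to $Po$. In that case, for each ordering of the norms of the factors, the factorizations with that ordering form a set of dimension*
$$2\sum_z\delta_z(M)+3\sum_{a\in\mathbb R,\ P(a)=0}(n_a-1).$$

## 4. The smallest admissible tree

Fix $z$, an element $v\in V$, and a path $I=[o,p]$ of length $\ell$. Define
$$m=\min\{k\ge0:s^kv\in\Lambda_I\},\qquad F=\max\bigl(\ell,f_v(o),f_v(p)\bigr),$$
$$\nu=\pi(\det v),\qquad \Theta=\max(F,\nu),\qquad \sigma=\Theta-F.$$
In coordinates with $I=[y_0,y_\ell]$ and $v=(\alpha,\beta,\gamma)$,
$$\begin{aligned}m&=\max\bigl(0,\ \pi(\alpha)-\ell,\ \pi(\beta),\ \pi(\gamma)\bigr),\\ F&=\max\bigl(\ell,\ \pi(\alpha),\ \pi(\beta),\ \pi(\gamma)+\ell\bigr),\\ \nu&=\pi(\beta^2+\alpha\gamma).\end{aligned}\tag{7}$$
It follows that
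$$\max(\ell,m)\le F\le\ell+m,\qquad \nu\le f_v(o)+m,\qquad \sigma\le m.\tag{8}$$
Adding an element of $\Lambda_I$ to $v$ preserves $m$ and $F$. It changes $\beta^2+\alpha\gamma$ by terms of pole order at most $F$, so it also preserves $\Theta$ and $\sigma$.

For a tree $T\supset I$, call the edges outside $I$ *extra*. The *height* of $T$ is the largest distance of one of its vertices from $I$.

**Proposition 9.** *Every admissible tree $T\supset I$ has at least $m+\sigma$ extra edges. There is one with exactly $m+\sigma$ extra edges, height at most $m$, and diameter $\Theta$.*

*Proof of the lower bound.* Let $J$ be a longest path in $T$. By Lemma 5(b), its length is at least $\Theta$. Let $h$ be the number of edges of $T$ outside $J$. Then $T$ has at least $\Theta+h-\ell$ extra edges, so it suffices to prove
$$F\ge m+\ell-h.\tag{9}$$
If $h\ge m$ or $h\ge\ell$, this follows from (8). So assume $h<m$ and $h<\ell$.

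Then $I\cap J$ is a path $[o',p']$ of length $\ell'\ge1$, with $o'$ the end nearer to $o$. Choose coordinates so that $J$ lies on the standard line, with $o'=y_0$ and $p'=y_{\ell'}$. Write $v=(\alpha,\beta,\gamma)$ in these coordinates.

Every vertex of $T$ is within distance $h$ of $J$. Hence $v\in s^{-h}\Lambda_J$, and $\pi(\beta)\le h<m$. On the other hand, $\Lambda_{I\cap J}\subset\Lambda_I$, so $s^{m-1}v\notin\Lambda_{I\cap J}$. By (3),
$$m':=\max\bigl(\pi(\alpha)-\ell',\ \pi(\gamma)\bigr)\ge m.$$
The matrix $\left(\begin{smallmatrix}0&1\\ s^{\ell'}&0\end{smallmatrix}\right)$ acts by
$$y_i\mapsto y_{\ell'-i},\qquad(\alpha,\beta,\gamma)\mapsto(s^{-\ell'}\gamma,\,-\beta,\,s^{\ell'}\alpha).\tag{10}$$
Since (9) is symmetric in $o$ and $p$, we may therefore assume $\pi(\gamma)=m'$.

Put $w=(0,0,\gamma)$ and $j=\operatorname{dist}(p',p)$. By (U), $p=By_{\ell'+j}$ with $B$ lower unipotent. As $B$ commutes with $w$, we get
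$$f_w(p)=m'+\ell'+j.$$
Also $f_{v-w}(p')\le m'$, so $f_{v-w}(p)\le m'+j<f_w(p)$. Consequently
$$F\ge f_v(p)=m'+\ell'+j\ge m+\ell-\operatorname{dist}(o,o').$$
The edges of $[o,o']$ lie outside $J$, so $\operatorname{dist}(o,o')\le h$. This proves (9).

*Proof of existence.* Use the coordinates of (7). We first arrange that $\pi(\gamma)=F-\ell$. If this does not already hold, there are three cases.

- If $F=\pi(\alpha)$, reverse $I$ by (10), with $\ell$ in place of $\ell'$.
- If $F=\ell$, add $(0,0,1)\in\Lambda_I$ to $v$.
- Otherwise $F=\pi(\beta)>\pi(\alpha)$. Conjugate by $\left(\begin{smallmatrix}1&0\\ s^\ell&1\end{smallmatrix}\right)$, which fixes $I$. This replaces $\gamma$ by $\gamma+2s^\ell\beta-s^{2\ell}\alpha$, whose pole order is $F-\ell$.

Now $m=\max(\pi(\beta),\pi(\gamma))$. Put $j=m-\pi(\gamma)=m+\ell-F$, so that $0\le j\le\min(\ell,m)$ by (8). Split $v$ into two nilpotent elements:
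$$v=w_1+w_2,\qquad w_1=\Bigl(-\frac{\beta^2}{\gamma},\ \beta,\ \gamma\Bigr),\qquad w_2=\Bigl(\frac{\beta^2+\alpha\gamma}{\gamma},\ 0,\ 0\Bigr).$$
By (2), $f_{w_1}(y_j)=m$ and $f_{w_2}(y_\ell)\le\Theta-F=\sigma$. Lemma 5(c) gives a vertex $x_1$ at distance $m$ from $y_j$ and a vertex $x_2$ at distance $\sigma$ from $y_\ell$, with $w_i\in\Lambda_{x_i}$.

The tree $T=I\cup[y_j,x_1]\cup[y_\ell,x_2]$ is admissible. Its height is at most $\max(m,\sigma)=m$. It has at most $m+\sigma$ extra edges, hence exactly that many. Since $m+\ell-j=F$, its diameter is at most
$$\max(F+\sigma,\ \ell+\sigma,\ j+m)=\max(\Theta,\ j+m).$$
Suppose $j+m>F$. Then $j>0$, so $\pi(\beta)=m$, while $\pi(\alpha\gamma)\le F+m-j<2m$. Hence $\nu=2m\ge j+m$. So $j+m\le\Theta$ in all cases, and $\operatorname{diam}T\le\Theta$. Lemma 5(b) gives equality. ∎

A walk from $o$ to $p$ traverses every edge of $I$, and it traverses every extra edge of its trace at least twice. Conversely, a tree with $k$ extra edges is the trace of such a walk of length $\ell+2k$, and a walk can be padded by steps forth and back. Therefore
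$$\text{an admissible walk of length }\ell+2K\text{ from }o\text{ to }p\text{ exists}\iff K\ge m+\sigma.\tag{11}$$

## 5. Proofs of Theorem 1, Theorem 3 and Corollary 4

Let $M=S(cQ+\varepsilon D)$. Then $v=DQ^{-1}/c$ and $p=Po=Qo$. We compute the invariants of Section 4 at $z$.

Since $\operatorname{ord}Q=0$, formula (1) gives $\ell=\operatorname{ord}(Q\bar Q)$. Write $Q=U\operatorname{diag}(1,s^\ell)U'$ with $U,U'\in GL_2(\mathcal O)$, and put $U^{-1}vU=(\alpha,\beta,\gamma)$. The entries of $U^{-1}vQU'^{-1}$ are $\beta$, $s^\ell\alpha$, $\gamma$ and $-s^\ell\beta$. By (7),
$$m=\max(0,\pi(vQ))=\max(0,\operatorname{ord}c-\operatorname{ord}D)=\operatorname{ord}c,$$
because $c$ and $D$ have no common real factor. Next,
$$v=\frac{D\bar Q}{cQ\bar Q},\qquad Q^{-1}vQ=\frac{\bar QD}{cQ\bar Q},\qquad\det v=\frac{D\bar D}{c^2Q\bar Q}.$$
These give $F=m+\ell-\operatorname{ord}g$ and $\nu=2m+\ell-\operatorname{ord}(D\bar D)$. Thus $\nu-F=\operatorname{ord}(cg)-\operatorname{ord}(D\bar D)$. In summary,
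$$m=\operatorname{ord}c,\qquad F=m+\ell-\operatorname{ord}g,\qquad\sigma=\operatorname{ord}S_0,\qquad n_z=\ell+2K\ \text{ with }K=m+\operatorname{ord}S.\tag{12}$$

**Proof of Theorem 1.** At a real root $a$ of $c$, both $D(a)$ and $Q(a)$ are nonzero quaternions. Hence the pole order of $v$ at $a$ is the multiplicity of $a$ in $c$. It also follows that $g$ and $S_0$ have no real roots.

So the real poles of $v$ are simple exactly when $c_1$ is squarefree. By (11) and (12), an admissible walk exists at $z$ exactly when $\operatorname{ord}_zS\ge\operatorname{ord}_zS_0$. Now apply Proposition 8.

A motion determines $v$, and it determines $P$ up to a real rational factor. So the motion polynomials that describe it differ only in $S$, which gives the last assertion. ∎

**Proof of Theorem 3.** We need $v(M)=v:=-X/2$. By Lemma 7, the real roots of $X_0$ must be simple, and each requires its own translation factor.

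Let $z$ be a root of $X_0$ of multiplicity $f$, so that $f=f_v(o)$. Let $\kappa_z$ be its multiplicity in $\gcd(X_0,X_1^2+X_2^2+X_3^2)$. Then
$$\Theta_0:=\max(f,\nu)=2f-\kappa_z.$$
Consider any factorizable $M$ with $v(M)=v$. Whatever its endpoint $p$ is, we have $\Theta\ge\Theta_0$, and $m\ge\Theta_0-f$ by (8). By (11) and (8),
$$n_z\ge\ell+2m+2\sigma\ge F+\sigma+m=\Theta+m\ge2\Theta_0-f=3f-2\kappa_z.$$
Now $\sum_zf=(d-\rho)/2$ and $\sum_z\kappa_z=\kappa$. Summing over $z$ and adding $\rho$ gives the lower bound.

For the upper bound, apply Proposition 9 with $p=o$. It gives an admissible tree containing $o$ with $\Theta_0$ edges. By Lemma 5(a), this tree has a vertex at distance $f$ from $o$. So it is the trace of a walk of length $2\Theta_0-f$ from $o$ to that vertex. Realize these walks, for all roots $z$, by factors $t-q_i$. Append one factor $t-a$ for each real root $a$ of $X_0$. Lemma 7 supplies the dual parts. ∎

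**Proof of Corollary 4.** Here $c=\xi$ and $v=-(\eta/\xi)\mathbf i$. At a root $z$ of $\xi$ of multiplicity $k$, we have $\nu=2k$, $f_v(o)=k$ and $f_v(p)=k+\operatorname{ord}\omega$. Thus
$$\sigma=\max\bigl(0,\ 2k-\max(\ell,\ k+\operatorname{ord}\omega)\bigr).$$
Elsewhere $\sigma=0$. Theorem 1 gives the criterion.

A vertical Darboux motion has $\omega=1$ and $g=S_0=\xi$. A non-vertical one has $\omega=\xi$ and $g=S_0=1$. All $e_N$ vanish, so the dimensions follow from Theorem 2, which we prove next. ∎

## 6. Proof of Theorem 2

Let $M$ be factorizable and fix $z$. Keep the notation of (12), write $n=n_z$, and put $r=\operatorname{ord}R$, so that $K=m+\sigma+r$. Define
$$\psi(M)=n+\operatorname{ord}S-\Theta.$$
By (12),
$$\psi=n+K-m-\Theta=m+\operatorname{ord}g+2\sigma+3r.$$
We shall prove
$$\delta_z=\psi-e_{N_z}.\tag{13}$$
Since $\sum_a(n_a-1)=\deg c_1-\rho+(\text{number of real roots of }R\text{ with multiplicity})$, substituting (13) into Proposition 8 gives Theorem 2.

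### Step 1: $\delta_z\le\psi$ always holds

The argument is modelled on the semismallness of convolution maps [11], but uses no result from there.

The motion $x\mapsto Ax+y$, with $Ax=PxP^{-1}$ and $y=-2v$, acts linearly on $(1,x,|x|^2)$ by
$$\Phi(M)=\begin{pmatrix}1&0&0\\ y&A&0\\ |y|^2&2y^{\mathsf T}A&1\end{pmatrix}.$$
The map $\Phi$ is multiplicative. The pole orders of $A$, $y$, $A^{\mathsf T}y$ and $|y|^2$ are $\ell$, $f_v(o)$, $f_v(p)$ and $\nu$. Hence $\pi(\Phi(M))=\Theta$.

The linear motion polynomials $L=t-q+\varepsilon u$ of norm $N_z$ form a real four-dimensional set. For such an $L$, the matrix $A$ has constant eigenvectors $\mathbf w$, $\bar{\mathbf w}$, $\mathbf w\times\bar{\mathbf w}$, with eigenvalues $\frac{t-\bar z}{t-z}$, $\frac{t-z}{t-\bar z}$, $1$. So $\Phi(L)$ has a simple pole at $z$. The image of its residue is the line spanned by $(0,\mathbf w,2\,\mathbf b\cdot\mathbf w)$, where $\mathbf b$ is any point on the axis of $L$. This line determines $A$ and the axis, so it determines $L$.

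Suppose $M=LM'$. Mark the data of $M'$ with primes. Then $n'=n-1$, and we have two further facts.

**(i)** *$\Theta'\ge\Theta-1$, with equality for at most one $L$.* The inequality follows from $\Phi(M)=\Phi(L)\Phi(M')$. In case of equality, the image of the leading Laurent coefficient of $\Phi(M)$ is the line just described.

**(ii)** *$\operatorname{ord}S'\le\operatorname{ord}S$, with equality only for a set of $L$ of real dimension at most two.* The inequality is clear. In case of equality, $L$ is a left factor of $M_1=M/N_z^{\operatorname{ord}S}$, so $\bar L(z)M_1(z)=0$. Write $M_1(z)=Y_0+\varepsilon Y_1\ne0$ with complex matrices $Y_0,Y_1$. Then $z-\bar q$ annihilates the first nonzero one of $Y_0,Y_1$. This fixes an eigenline of $\bar q$, and hence fixes $q$. Only $u\in W_q$ remains free.

Consequently:

- $\psi(M')\le\psi(M)$ for every $L$;
- $\psi(M')\le\psi(M)-1$ for all but at most one $L$;
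- $\psi(M')\le\psi(M)-2$ outside a set of $L$ of real dimension at most two.

At any $z'\ne z$, the matrix $t-q$ is regular and invertible, and $v(L)$ is regular. So $\delta_{z'}(M')=\delta_{z'}(M)$ by (4). The numbers $n_a$ are also unchanged.

Now use induction on $n$. For $n=0$ we have $\delta_z=\psi=0$. For $n>0$, choose an ordering that begins with $N_z$, and project each factorization to its first factor $L$. The fibres are sets of factorizations of $M'$. Proposition 8 and the induction hypothesis give
$$2\delta_z(M)\le\max\bigl(2\psi,\ 2+2(\psi-1),\ 4+2(\psi-2)\bigr)=2\psi.$$

### Step 2: $\delta_z\ge\psi$ if $m\ge1$ and $\Theta\ge2$

Take the tree from Proposition 9 and choose a central vertex of it. That vertex is within distance $\lceil\Theta/2\rceil\le\Theta-1$ of every vertex. It is not a leaf, so its distance from $I$ is at most $m-1$. Attach $r$ new leaves to it. We obtain an admissible tree $T$ with $K$ extra edges, height at most $m$, and diameter $\Theta$.

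Let $\mathcal E$ be the set of embeddings $\varphi:T\to\mathcal T_z$ that fix $I$ pointwise. Fix a walk of length $n$ from $o$ to $p$ with trace $T$. Composing with it identifies $\mathcal E$ with a set of walks. Each successive vertex outside $I$ is chosen in a projective line with finitely many points removed. So $\mathcal E$ is an irreducible variety of dimension $K$.

Let $Z\subset V/\Lambda_I$ be the union of the spaces $\Lambda_{\varphi(T)}/\Lambda_I$. We claim that
$$\dim Z\le m+\theta,\qquad\text{where }\theta=\Theta-\ell.\tag{14}$$
Take $I=[y_0,y_\ell]$. A class in $Z$ has a unique representative $(s^{-\ell}\tilde\alpha,\beta,\gamma)$ with $\tilde\alpha,\beta,\gamma\in s^{-1}\mathbb C[s^{-1}]$. By Lemma 5(a) and (b), its invariants $m$ and $\Theta$ are at most those of $v$. So (7) gives
$$\pi(\beta)\le m,\qquad\mu:=\max\bigl(0,\pi(\tilde\alpha),\pi(\gamma)\bigr)\le\theta,\qquad\pi(s^\ell\beta^2+\tilde\alpha\gamma)\le\theta.$$
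If $\mu=0$, there are at most $m$ parameters. Otherwise assume, by symmetry, that $\mu=\pi(\gamma)$. Then $\beta$ and $\gamma$ account for at most $m+\mu$ parameters. They determine $\tilde\alpha$ up to a term of pole order at most $\theta-\mu$, which leaves at most $\theta-\mu$ more. This proves (14).

Consider the vector bundle over $\mathcal E$ with fibre $\bigoplus_{x\in T}\Lambda_{\varphi(x)}/s^n\Lambda_o$, and let $b$ be its rank. Its total space is irreducible of dimension $K+b$. Summation modulo $\Lambda_I$ is a morphism from it with image $Z$. The fibre over the class of $v$ is nonempty, so by (14) it has dimension at least $K+b-m-\theta$.

The part of this fibre above $\varphi$ is empty unless $\varphi(T)$ is admissible. In that case it is an affine space of dimension $b-\tau(\varphi(T))+\ell$. Hence, for some $\tau$,
$$\dim\mathcal A_{z,\tau}\ge(K+b-m-\theta)-(b-\tau+\ell)=K-m-\Theta+\tau.$$
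By (6), $\delta_z\ge n+K-m-\Theta=\psi$.

### Step 3: the remaining cases

As in Step 2, the walks whose traces have $k$ extra edges form finitely many families of dimension $k$. Here $k\le K$.

**Case $m=0$.** Every walk is admissible, $K=r$, and $\psi=3K$. Put $\lambda=\max(1,3-\ell)$.

A trace with $k$ extra edges contains a subtree $T'\supset I$ with $\min(k,\lambda)$ extra edges. This subtree is a path, or a star with three leaves, or $I$ with one leaf attached at an interior vertex $y$. In the last case, Lemma 5(d) and (3) give $\Lambda_{T'}=\Lambda_I+s^{-1}\Lambda_y$ and $\tau(T')=\ell+1$. In every case $\tau(T')$ is the number of edges of $T'$. So the trace satisfies
$$\tau\ge\ell+\min(k,\lambda).$$
By Lemma 5(d), equality holds when all extra edges are attached at one vertex of $I$, chosen in the interior if $\ell\ge2$. Therefore
$$\delta_z=\max_{k\le K}\bigl(k+2K-\min(k,\lambda)\bigr)=\psi-\min(r,\lambda).$$

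**Case $m\ge1$ and $\Theta\le1$.** Then $m=\Theta=1$ and $\sigma=0$. The tree of Proposition 9 has $\ell+1$ edges and diameter one, so $\ell=0$. Conversely, $m=1$ and $\ell=\sigma=0$ imply $\Theta=1$. So this is exactly the second case in the definition of $e_N$. Here $K=r+1$, $n=2K$ and $\psi=3K-2$.

We have $v\equiv s^{-1}w\pmod{\Lambda_o}$ for a nonzero nilpotent $w\in\mathfrak{sl}_2(\mathbb C)$. By the proof of Lemma 5(d), there is a unique admissible edge $E$ at $o$. We compute the contribution to (6) of the admissible traces with $k$ edges.

- If $k=1$, the trace is $E$ and the contribution is $2K-1$.
- If $k=2$, the trace is a path through $o$. Move it onto the standard line, fixing $o$. By (3), $w$ then has zero diagonal, so it is a multiple of $(1,0,0)$ or of $(0,0,1)$. Again by (3), the path contains $E$. These walks form a set of dimension at most one and have $\tau=2$. The contribution is at most $2K-1$.
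- If $k\ge3$, the trace contains a path or a star with three edges, so $\tau\ge3$. The contribution is at most $3K-3$. For $K\ge3$, the stars with centre $o$ and $K$ leaves attain this value.

Thus $\delta_z=1$ for $K=1$, and $\delta_z=3K-3$ for $K\ge2$. In other words, $\delta_z=\psi-\min(r,1)$.

In all other cases $e_{N_z}=0$, and Steps 1 and 2 give $\delta_z=\psi$. This proves (13) and Theorem 2. ∎
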